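\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem*{defn}{Definition}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\CDiv}{CDiv}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\fan{\Sigma}

\begin{document}

\title[Algebraic Stability of Monomial Maps]
{A Short Proof of Lin's Theorem on \\ Algebraic Stability of Monomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lin gave a condition on the leading eigenvalues of a monomial map under which an iterate is strongly algebraically stable on some toric variety, and another under which the map is strongly algebraically stable on none. We give a short, self-contained proof of both statements. The second is reduced to the pigeonhole principle and a geometric series. We also settle, up to an iterate, the case of a leading conjugate pair with rational angle.
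\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider the problem of making a monomial map algebraically stable by a suitable choice of toric variety. An $n\times n$ integer matrix $A=(a_{ij})$ with $\det A\ne0$ defines a self map
\[
\textstyle f_A(x_1,\dots,x_n)=\bigl(\prod_j x_j^{a_{1j}},\dots,\prod_j x_j^{a_{nj}}\bigr)
\]
of the torus $(\C^*)^n$, and $f_A^k=f_{A^k}$. It extends to a rational self map of every \emph{toric model}, by which we mean, as in \cite[\S5]{L1}, a complete simplicial toric variety with this torus. The extension is called strongly algebraically stable if pulling back invariant divisors commutes with iteration.

The problem was studied on surfaces by Favre~\cite{Fa}. In arbitrary dimension, the main stability theorem of Lin's paper \cite[Theorem~5.7]{L1} reads as follows.

\begin{mainthm}
Let $A$ be an $n\times n$ integer matrix with $\det A\neq0$.
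\begin{enumerate}
\item Suppose that $A$ has a simple eigenvalue $\lambda$ and that all other eigenvalues have smaller modulus. Then $\lambda$ is real, and some iterate $f_A^k$ is strongly algebraically stable on some toric model.
\item Suppose that $A$ has simple eigenvalues $\lambda=|\lambda|e^{2\pi i\theta}$ and $\bar\lambda$ with $\theta\notin\Q$, and that all other eigenvalues have smaller modulus. Then $f_A$ is not strongly algebraically stable on any toric model.
\end{enumerate}
\end{mainthm}

Lin's proof first characterizes stability by a geometric condition on the images of cones \cite[Lemma~5.1 and Theorem~5.2]{L1}. For (2), it then intersects the fan with the invariant plane of $\lambda,\bar\lambda$, and follows a ray whose orbit accumulates on every direction in that plane. Part (1) was also found by Jonsson and Wulcan \cite[Theorem~B$'$]{JW}. Lin and Wulcan~\cite{LW} extended both parts to higher codimension, for projective models. Their version of (1) uses totally positive matrices. Their version of (2) shows that degree sequences satisfy no linear recurrence, following Hasselblatt and Propp~\cite{HP} and Bedford and Kim~\cite{BK}, and it depends on the Skolem--Mahler--Lech theorem. Recently, Kuznetsova \cite[Theorem~5.1]{Ku} excluded all smooth projective models, toric or not, for certain $A\in\SL_3(\Z)$. Her argument exploits, as ours will, the positivity of the pull back on boundary divisors.

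We work directly with the matrix of the pull back, whose entries are nonnegative. For (1) we keep the model used in \cite{L1,JW,LW} and shorten its construction. The main simplification is in (2). Nonnegativity and the pigeonhole principle force the orbit of a ray generator to return periodically to one cone. After normalization, the returning vectors have bounded partial sums, because they form a geometric series. Since they lie in one simplicial cone, they must tend to zero, which is impossible for a suitable generator. The proof does not use the geometric criterion, the density of irrational rotations, degree sequences, or the Perron--Frobenius theorem.

Lin left open what happens in (2) when $\theta\in\Q$. In the last subsection, which is not needed for the theorem, we show that an iterate can then be made stable.

\section{Divisors on toric varieties}

In this section we fix notation and compute the pull back of an invariant divisor.

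\subsection{Fans and cone coordinates}

Let $\fan$ be a complete simplicial fan in $\R^n$, rational with respect to $\Z^n$, and let $X=X(\fan)$. We write $v_1,\dots,v_d$ for the primitive generators of its rays, $D_1,\dots,D_d$ for the corresponding invariant prime divisors, and $U_\sigma$ for the affine chart of a cone $\sigma$. We use only the following basic facts \cite[Chapters~1 and~3]{Fu}, in which $B$ is an $n\times n$ integer matrix.
\begin{itemize}
\item The $D_i$ form a basis of the space $\CDiv_T(X)_\Q$ of invariant $\Q$-Cartier divisors.
\item If $\tau,\sigma\in\fan$ and $B(\tau)\subset\sigma$, then $f_B$ extends to a morphism $U_\tau\to U_\sigma$.
\item The character $\chi^u$ of an integral linear form $u$ satisfies $\chi^u\circ f_B=\chi^{u\circ B}$ and $\Div(\chi^u)=\sum_j u(v_j)D_j$.
\end{itemize}

A vector $w\in\R^n$ is, in exactly one way, a positive combination of the generators of the smallest cone of $\fan$ containing it. Giving the other generators the coefficient zero, we write
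\[
w=\sum_{i=1}^d c_i(w)\,v_i,\qquad c(w)=\bigl(c_i(w)\bigr)_i\in\R_{\ge0}^d,
\]
and call $c(w)$ the \emph{cone coordinates} of $w$. The support of $c(w)$ thus lists the generators of the smallest cone containing $w$. On each cone of $\fan$, the function $c_i$ agrees with a rational linear form, and $c_i(v_j)=\delta_{ij}$.

\subsection{Pulling back divisors}

Let $P(B)$ be the nonnegative $d\times d$ matrix whose $j$-th column is $c(Bv_j)$.

The map $f_B$ is a morphism outside a subset of $X$ of codimension at least two. One pulls back a divisor on the complement of this subset and takes the closure; this is the same as pulling back to a resolution of $f_B$ and pushing forward. The resulting formula is known \cite{L1,JW}, and we include its proof.

\begin{prop}\label{prop:pullback}
We have $f_B^*D_i=\sum_j P(B)_{ij}\,D_j$.
\end{prop}

\begin{proof}
Since $f_B$ maps the torus to itself, $f_B^*D_i$ is a combination of the $D_j$. Fix $j$, let $\tau$ be the ray through $v_j$, and choose $\sigma\in\fan$ containing $Bv_j$. Then $f_B$ is a morphism $U_\tau\to U_\sigma$. Choose an integer $m\ge1$ and an integral linear form $u$ that equals $mc_i$ on $\sigma$. The character $\chi^u$ is an equation for $mD_i$ on $U_\sigma$, and its pull back $\chi^{u\circ B}$ has order $u(Bv_j)=m\,c_i(Bv_j)$ along $D_j$.
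\end{proof}

\begin{ex}
The fan of $\P^2$ has generators $v_1=(-1,-1)$, $v_2=(1,0)$ and $v_3=(0,1)$. For $B=\bigl(\begin{smallmatrix}1&-2\\2&1\end{smallmatrix}\bigr)$ we find $Bv_1=3v_1+4v_2$, $Bv_2=v_2+2v_3$ and $Bv_3=2v_1+3v_3$. Hence
\[
P(B)=\begin{pmatrix}3&0&2\\4&1&0\\0&2&3\end{pmatrix},
\]
the matrix of exponents of $f_B[z_1;z_2;z_3]=[z_1^3z_3^2;\,z_1^4z_2;\,z_2^2z_3^3]$.
\end{ex}

\section{Algebraic stability}

\subsection{Definition and nonnegative matrices}

\begin{defn}
The map $f_A$ is \emph{strongly algebraically stable} on $X$ if the operators $(f_A^k)^*$ and $(f_A^*)^k$ on $\CDiv_T(X)_\Q$ coincide for every $k\ge1$.
\end{defn}

By Proposition~\ref{prop:pullback}, this condition says exactly that
\begin{equation}\label{eq:stable}
P(A^k)=P(A)^k\qquad\text{for all }k\ge1.
\end{equation}
It is easy to arrange when the matrix is nonnegative in some rational basis.

\begin{prop}\label{prop:orthant}
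Let $B$ be an integer matrix. If the matrix $C$ of $B$ in some basis $v_1,\dots,v_n$ of $\Q^n$ is nonnegative, then $f_B$ is strongly algebraically stable on some toric model.
\end{prop}

\begin{proof}
Positive rescaling of the $v_i$ preserves the signs of the entries of $C$, so we may take them to be primitive integer vectors. Let $\fan$ consist of the $2^n$ orthants of this basis and their faces. Its ray generators are $v_1,\dots,v_n,-v_1,\dots,-v_n$. Since $C^k$ is nonnegative, the expansions
\[
B^kv_j=\sum_i (C^k)_{ij}\,v_i,\qquad B^k(-v_j)=\sum_i (C^k)_{ij}\,(-v_i)
\]
are in cone coordinates. Therefore $P(B^k)=\bigl(\begin{smallmatrix}C^k&0\\0&C^k\end{smallmatrix}\bigr)=P(B)^k$.
\end{proof}

The next lemma supplies the basis.

\begin{lem}\label{lem:positive}
Let $A$ be a rational $n\times n$ matrix with a simple eigenvalue $\lambda\neq0$, all other eigenvalues having smaller modulus. Then $\lambda$ is real, and there is a basis of $\Q^n$ in which $A^k$ has positive entries for all large even $k$.
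\end{lem}

\begin{proof}
Since $\bar\lambda$ is an eigenvalue of the same modulus, $\lambda$ is real. The powers $(A/\lambda)^k$ converge to a real projection $E$ of rank one. All such projections are conjugate in $\GL_n(\R)$, and one of them has every entry equal to $1/n$. Hence the open set of those $S\in\GL_n(\R)$ for which $S^{-1}ES$ has positive entries is nonempty, and so it contains a rational matrix $S$. Then $S^{-1}A^kS=\lambda^k\bigl(S^{-1}ES+o(1)\bigr)$ has positive entries for large even $k$.
\end{proof}

\subsection{Existence and non-existence of stable models}

We can now prove the theorem.

\begin{thm}\label{thm:main}
Let $A$ be an $n\times n$ integer matrix with $\det A\neq0$.
\begin{enumerate}
\item Suppose that $A$ has a simple eigenvalue $\lambda$ and that all other eigenvalues have smaller modulus. Then $\lambda$ is real, and some iterate $f_A^k$ is strongly algebraically stable on some toric model.
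\item Suppose that $A$ has simple eigenvalues $\lambda=|\lambda|e^{2\pi i\theta}$ and $\bar\lambda$ with $\theta\notin\Q$, and that all other eigenvalues have smaller modulus. Then $f_A$ is not strongly algebraically stable on any toric model.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take the basis of Lemma~\ref{lem:positive} and apply Proposition~\ref{prop:orthant} to $B=A^k$, with $k$ large and even.

For (2), suppose that \eqref{eq:stable} holds on $X(\fan)$. Let $u$ be a nonzero complex linear form with $u\circ A=\lambda u$. The ray generators span $\R^n$, so one of them, say $v$, has $u(v)\ne0$. Reading the column of $v$ in $P(A^{k+1})=P(A)P(A^k)$ gives
\[
c(A^{k+1}v)=P(A)\,c(A^kv).
\]
All entries here are nonnegative, so the support of $c(A^kv)$ determines the support of $c(A^{k+1}v)$. There are finitely many possible supports, hence they are eventually periodic in $k$. Thus there are integers $a,p\ge1$ and a cone $\sigma\in\fan$ such that $A^{a+pk}v\in\sigma$ for all $k\ge0$.

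Put $w=A^av$ and $R=(A/|\lambda|)^p$, so that $R^kw\in\sigma$ for all $k\ge0$. The powers of $R$ are bounded, because the eigenvalues of $A$ of maximal modulus are simple. The matrix $I-R$ is invertible, because $e^{\pm2\pi ip\theta}\ne1$. Hence the sums
\[
w+Rw+\dots+R^{m-1}w=(I-R)^{-1}(w-R^mw)
\]
are bounded. Express them in the generators of $\sigma$, which are linearly independent. In each coordinate we obtain a series with nonnegative terms and bounded partial sums, so $R^kw\to0$. But $|u(R^kw)|=|\lambda|^a|u(v)|$ is a nonzero constant, a contradiction.
\end{proof}

\begin{rem}
Several ingredients have precedents. The orthant fan is that of \cite{L1,JW}, and the perturbation of a real basis to a rational one appears in \cite{LW}. Lemma~\ref{lem:positive} is an easy rational version of a result of Handelman~\cite{Ha} on eventually positive integer matrices. That the smallest cone containing $A^kv$ determines the next one was deduced by Lin from his criterion; see the discussion after \cite[Lemma~5.3]{L1}. Bedford and Kim~\cite{BK} also play positivity against oscillation along an arithmetic progression, which they obtain from the Skolem--Mahler--Lech theorem. Finally, the geometric series is an elementary substitute for the classical fact that a linear map preserving a proper cone has its spectral radius as an eigenvalue~\cite{Bi}.
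\end{rem}

\subsection{The case of a rational angle}

The same tools apply to the case left open in \cite{L1}. For $n=2$ and $n=3$, stable models in this case were constructed in \cite{Fa,JW} and \cite{L2}, respectively.

\begin{prop}
Let $A$ be an $n\times n$ integer matrix with $\det A\ne0$. Suppose that $A$ has simple non-real eigenvalues $\lambda=|\lambda|e^{2\pi i\theta}$ and $\bar\lambda$, and that all other eigenvalues have smaller modulus. Then some iterate of $f_A$ is strongly algebraically stable on some toric model if and only if $\theta\in\Q$.
\end{prop}

\begin{proof}
If $\theta\notin\Q$, then Theorem~\ref{thm:main}(2) applies to every power of $A$.

If $\theta\in\Q$, choose $p\ge1$ with $\mu=\lambda^p>0$, and put $B=A^p$. Then $\mu$ is an eigenvalue of $B$ of algebraic and geometric multiplicity two, and all other eigenvalues have smaller modulus. Let $g$ be the minimal polynomial of $\mu$ over $\Q$. The minimal polynomial of $B$ is $gh$ with $h(\mu)\ne0$, so $\Q^n=\ker g(B)\oplus\ker h(B)$. The first summand is a vector space over the field $\Q[t]/(g)$, with $t$ acting as $B$, and $B$ has characteristic polynomial $g$ on each of its lines. As $\mu$ has multiplicity two, this summand is a direct sum $L_1\oplus L_2$ of two such lines.

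Lemma~\ref{lem:positive} now applies to the restrictions of $B$ to $L_1$ and to $L_2\oplus\ker h(B)$. Together the two bases form a basis of $\Q^n$ in which $B^k$ is block diagonal and nonnegative for large even $k$. Proposition~\ref{prop:orthant} completes the proof.
\end{proof}

\end{document}
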